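\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\n}{\delta_{\pi,\mu}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\PM}{\mathcal{P}(M)}
\newcommand{\cyc}{\circlearrowright}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The Jacobi identity on the space of Poisson structures]{A short proof of the Jacobi identity on the space of Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A volume form on a closed manifold $M$ determines a bracket, due to Machon, of admissible functions on the space of Poisson structures on $M$. We give a short, self-contained proof that it is a Poisson bracket. The proof differentiates only along the action of vector fields on $M$, and consists of the product rule followed by a cyclic sum. It shows that at any 2-vector field $\pi$, integrable or not, the Jacobiator of the bracket is, up to sign, the integral over $M$ of the Jacobiator of $\pi$.
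\end{abstract}
\maketitle

\section{Introduction and summary of the argument}

The subject of this paper is the bracket $\{\cdot,\cdot\}_\mu$ that a volume form $\mu$ on a closed manifold $M$ induces on the space $\PM$ of all Poisson structures on $M$. Machon introduced this bracket and showed that it makes the admissible functions on $\PM$ a Poisson algebra (Ref.~\cite{machon2020}, Theorem 1). We give a simpler proof of that theorem, with the same hypotheses and the same class of functions.

The difficulty is the Jacobi identity, of which we know two earlier proofs. The original one~\cite{machon2020} computes the full variational derivative of $\{F,G\}_\mu$ and splits the Jacobiator into three groups of terms. To handle them it expresses the adjoint $\n$ of the Lichnerowicz differential through the Koszul-Brylinski differential and the modular vector field. It then uses the Koszul bracket and its anchor, the vanishing of a divergence, and a formula for $\n$ on a product of three 1-forms. The second proof (Ref.~\cite{machon2022}, Section 4) carries out the same computation for Maurer-Cartan elements, with the necessary identities taken as axioms. Applying it to $\PM$ requires showing that $\n$ generates a Batalin-Vilkovisky algebra compatible with the Schouten-Nijenhuis bracket.

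None of this structure is needed. The bracket depends only on how its arguments change when $\pi$ is moved by diffeomorphisms, so we differentiate in those directions alone and treat $\n\beta_{F,\pi}$ as a single object. Only two facts are then required: vector fields act on functions of $\pi$ as a Lie algebra, and a pointwise identity holds for the Lie derivative of a 2-vector field. Each is proved below in a few lines. The equation $[\pi,\pi]=0$ enters the calculation only in its last line, so we also obtain a formula for the Jacobiator away from $\PM$.

The construction, the vector fields $\pi(\n\beta_{F,\pi},\cdot)$ and the argument that the bracket is well defined (Lemma~\ref{lem:well} below) are from Ref.~\cite{machon2020}. Both earlier proofs use the symmetry of second derivatives, as is usual for functional brackets~\cite{morrison1998}, and both recognize a commutator in one of their groups of terms. The pointwise identity is a variant of the classical formulas for $[\pi,\pi]$ on 1-forms (compare Ref.~\cite{gelfand1979}). The calculation as a whole parallels the fact that a Poisson bivector on a Lie algebroid induces a Poisson structure on the base~\cite{mackenzie1994,kosmann2008}, and it is motivated by Donaldson's symplectic form on spaces of maps~\cite{donaldson1999} (see Remark~\ref{rem:maps}). The proof does not rely on results from these papers.

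\subsection{Summary of the argument}
For a vector field $X$ on $M$, let $D_X$ differentiate functions of $\pi$ in the direction $-\Lie_X\pi$. The 1-form $\alpha_{F,\pi}=\n\beta_{F,\pi}$ and the bracket are then given by
$$ D_XF(\pi)=\int_M\alpha_{F,\pi}(X)\,\mu,\qquad \{F,G\}_\mu(\pi)=\int_M\pi(\alpha_{F,\pi},\alpha_{G,\pi})\,\mu .$$
Fix $\pi$, let $a,b,c$ be the 1-forms of three functions $F,G,H$, and let $X,Y,Z$ be their contractions with $\pi$. At $\pi$ the product rule gives
$$ \{F,\{G,H\}_\mu\}_\mu=D_XD_YH-D_XD_ZG-\int_M(\Lie_X\pi)(b,c)\,\mu .$$
In the cyclic sum the first two terms pair up into commutators $[D_X,D_Y]=D_{[X,Y]}$. What is left under the integral sign is minus the Jacobiator of $\pi$, evaluated on $a,b,c$.

\section{Preliminaries}

We fix a smooth, closed, orientable manifold $M$ with a volume form $\mu$, and write $A^p(M)$ and $\Omega^p(M)$ for its $p$-vector fields and $p$-forms. These are paired non-degenerately by $(\beta,P)_\mu=\int_M(\iota_P\beta)\,\mu$, where $\iota_\pi(a\wedge b)=\pi(a,b)$. The symbol $\cyc$ stands for the two terms obtained by cyclic permutation of the whole preceding expression.

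For $\pi\in A^2(M)$ and $a\in\Omega^1(M)$ put $a^\sharp=\pi(a,\cdot)$. The Jacobiator of $\pi$ is the 3-vector field $J_\pi$ given in local coordinates by
$$ J_\pi(a,b,c)=a^\sharp(\pi^{jk})\,b_jc_k+\cyc,\qquad \pi^{jk}=\pi(dx^j,dx^k).$$
It is a non-zero constant multiple of the Schouten-Nijenhuis bracket $[\pi,\pi]$ (see Ref.~\cite{laurent2013}, Chapters 1 and 3), so the space of Poisson structures is
$$\PM=\{\pi\in A^2(M)\,|\,J_\pi=0\}.$$

\begin{lem}\label{lem:point}
For any $\pi\in A^2(M)$ and $a,b,c\in\Omega^1(M)$,
$$ (\Lie_{a^\sharp}\pi)(b,c)-c([a^\sharp,b^\sharp])+\cyc\;=\;J_\pi(a,b,c).$$
\end{lem}
\begin{proof}
Write $X,Y,Z$ for $a^\sharp,b^\sharp,c^\sharp$. Contracting the coordinate formula
$$(\Lie_X\pi)^{jk}=X(\pi^{jk})-\pi^{lk}\partial_lX^j-\pi^{jl}\partial_lX^k$$
with $b_jc_k$ gives
$$ (\Lie_X\pi)(b,c)=X(\pi^{jk})\,b_jc_k+b_k\,Z(X^k)-c_k\,Y(X^k).$$
Now sum cyclically. The first term yields $J_\pi(a,b,c)$. The second may be replaced by its cyclic permutation $c_k\,X(Y^k)$, which combines with the third to give $c([X,Y])$.
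\end{proof}

\section{Admissible functions and the operators $D_X$}

As in Ref.~\cite{machon2020}, $\mathcal{A}$ denotes the space of functions on $A^2(M)$ of the form
$$F(\pi)=\int_M f(j_r\pi)\,\mu,$$
with $r$ finite and $f$ smooth on the jet bundle $J_r(\Lambda^2TM)$. Let $\mathcal{B}$ be the algebra of functions on $A^2(M)$ generated by $\mathcal{A}$.

\begin{defn}
The admissible functions are the restrictions to $\PM$ of the elements of $\mathcal{B}$. Those that are restrictions of elements of $\mathcal{A}$ are called primitive.
\end{defn}

Since $M$ is compact we may differentiate under the integral sign, so each $F\in\mathcal{B}$ is smooth along any smooth family of 2-vector fields with finitely many parameters. Its derivative is the 2-form $\beta_{F,\pi}$ determined by
$$\frac{d}{dt}F(\pi_t)=(\beta_{F,\pi_t},\dot\pi_t)_\mu .$$
For $F\in\mathcal{A}$ this is the Euler-Lagrange expression of $f$, a smooth function of $j_{2r}\pi$. For products, $\beta_{FG,\pi}=F(\pi)\beta_{G,\pi}+G(\pi)\beta_{F,\pi}$.

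The operator $\n:\Omega^2(M)\to\Omega^1(M)$ is the adjoint of $X\mapsto[\pi,X]=-\Lie_X\pi$, that is,
$$(\n\beta,X)_\mu=-(\beta,\Lie_X\pi)_\mu\qquad\text{for all }X\in A^1(M).$$
(The opposite sign convention leads to the same bracket.) One integration by parts shows that $\n$ exists for every $\pi\in A^2(M)$, and that $\n\beta$ is a smooth function of $j_1\pi$ and $j_1\beta$. We will not need a formula for it.

\begin{defn}
For $F\in\mathcal{B}$, $\pi\in A^2(M)$ and $X\in A^1(M)$, set $\alpha_{F,\pi}=\n\beta_{F,\pi}$ and
\begin{equation}\label{eq:D}
D_XF(\pi)=\left.\frac{d}{dt}\right|_{t=0}F(\pi-t\Lie_X\pi)=\int_M\alpha_{F,\pi}(X)\,\mu .
\end{equation}
\end{defn}

By the description of $\beta_{F,\pi}$ and $\n$ above, $\alpha_{F,\pi}$ is a finite sum
\begin{equation}\label{eq:local}
\alpha_{F,\pi}=\sum_i F_i(\pi)\,\alpha_i(j_s\pi),
\end{equation}
with $F_i\in\mathcal{B}$ and smooth maps $\alpha_i:J_s(\Lambda^2TM)\to T^\ast M$ over $M$. If $F\in\mathcal{A}$, a single term with $F_1=1$ suffices. In particular $D_X$ maps $\mathcal{B}$ to itself.

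\begin{lem}\label{lem:comm}
For all vector fields $X$ and $Y$, $D_XD_Y-D_YD_X=D_{[X,Y]}$.
\end{lem}
\begin{proof}
Apply \eqref{eq:D} twice and use the chain rule. With derivatives taken at $s=t=0$,
\begin{align*}
D_XD_YF(\pi)&=\partial_s\partial_t\,F(\pi-s\Lie_X\pi-t\Lie_Y\pi+st\,\Lie_Y\Lie_X\pi)\\
&=\partial_s\partial_t\,F(\pi-s\Lie_X\pi-t\Lie_Y\pi)+(\beta_{F,\pi},\Lie_Y\Lie_X\pi)_\mu .
\end{align*}
The first term is symmetric in $X$ and $Y$, so antisymmetrizing leaves only $-(\beta_{F,\pi},\Lie_{[X,Y]}\pi)_\mu=D_{[X,Y]}F(\pi)$.
\end{proof}

\begin{lem}\label{lem:well}
If $F\in\mathcal{B}$ vanishes on $\PM$, then $\alpha_{F,\pi}=0$ for every $\pi\in\PM$.
\end{lem}
\begin{proof}
Pushing $\pi$ forward by the flow of a vector field $X$ gives a path in $\PM$ with initial velocity $-\Lie_X\pi$. Hence \eqref{eq:D} vanishes for every $X$.
\end{proof}

\section{The Poisson bracket $\{\cdot,\cdot\}_\mu$}

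\begin{thm}[Ref.~\cite{machon2020}, Theorem 1]\label{thm:main}
The admissible functions on $\PM$ form a Poisson algebra under
\begin{equation}\label{eq:bracket}
\{F,G\}_\mu(\pi)=(\n\beta_{F,\pi}\wedge\n\beta_{G,\pi},\pi)_\mu=\int_M\pi(\alpha_{F,\pi},\alpha_{G,\pi})\,\mu .
\end{equation}
\end{thm}

Formula \eqref{eq:bracket} makes sense for all $F,G\in\mathcal{B}$ and $\pi\in A^2(M)$. By \eqref{eq:local}, both $\mathcal{A}$ and $\mathcal{B}$ are closed under it. It is bilinear and antisymmetric, and it obeys the Leibniz rule because $\alpha_{FG,\pi}=F(\pi)\alpha_{G,\pi}+G(\pi)\alpha_{F,\pi}$. By Lemma~\ref{lem:well}, its restriction to $\PM$ depends only on the restrictions of $F$ and $G$, so it is a well-defined operation on admissible functions. The Jacobi identity will follow from the next formula.

\begin{prop}\label{prop:jac}
For $F,G,H\in\mathcal{B}$ and any $\pi\in A^2(M)$,
$$\{F,\{G,H\}_\mu\}_\mu(\pi)+\cyc\;=\;-\int_MJ_\pi(\alpha_{F,\pi},\alpha_{G,\pi},\alpha_{H,\pi})\,\mu .$$
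\end{prop}
\begin{proof}
Fix $\pi$. Let $a,b,c$ be the 1-forms $\alpha_{F,\pi},\alpha_{G,\pi},\alpha_{H,\pi}$, and let $X,Y,Z$ be $a^\sharp,b^\sharp,c^\sharp$. These are fixed vector fields on $M$, and they are not varied in what follows. Comparing \eqref{eq:D} with \eqref{eq:bracket}, we have
\begin{equation}\label{eq:ham}
\{F,K\}_\mu(\pi)=D_XK(\pi)\qquad\text{for all }K\in\mathcal{B}.
\end{equation}
Take $K=\{G,H\}_\mu$. Put $\pi_t=\pi-t\Lie_X\pi$, and let $\dot b$ and $\dot c$ be the derivatives of $\alpha_{G,\pi_t}$ and $\alpha_{H,\pi_t}$ at $t=0$. The product rule applied to $\pi_t(\alpha_{G,\pi_t},\alpha_{H,\pi_t})$ gives
$$\{F,\{G,H\}_\mu\}_\mu(\pi)=\int_M\big(\dot c(Y)-\dot b(Z)-(\Lie_X\pi)(b,c)\big)\,\mu .$$
Differentiating $D_YH(\pi_t)=\int_M\alpha_{H,\pi_t}(Y)\,\mu$ shows that $\int_M\dot c(Y)\,\mu=D_XD_YH(\pi)$, and the term in $\dot b$ is treated in the same way. Thus
$$\{F,\{G,H\}_\mu\}_\mu(\pi)=D_XD_YH(\pi)-D_XD_ZG(\pi)-\int_M(\Lie_X\pi)(b,c)\,\mu .$$
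Now sum cyclically. By Lemma~\ref{lem:comm}, the two terms in which $D$ acts on $H$ add up to
$$(D_XD_Y-D_YD_X)H(\pi)=D_{[X,Y]}H(\pi)=\int_Mc([X,Y])\,\mu,$$
and likewise for $F$ and $G$. The total is therefore
$$\int_M\big(c([X,Y])-(\Lie_X\pi)(b,c)+\cyc\big)\,\mu,$$
which is $-\int_MJ_\pi(a,b,c)\,\mu$ by Lemma~\ref{lem:point}.
\end{proof}

Since $J_\pi=0$ on $\PM$, the Jacobi identity holds there, and Theorem~\ref{thm:main} is proved.

\begin{rem}
We have taken the algebra generated by the primitive admissible functions to be an algebra of functions on $\PM$. The theorem also holds if it is taken to be the free commutative algebra on them. Indeed, we have shown that the primitive admissible functions form a Lie algebra, and the symmetric algebra of a Lie algebra is a Poisson algebra.
\end{rem}

\begin{rem}\label{rem:maps}
The following picture, which is not part of the proof, explains the form of Proposition~\ref{prop:jac}. Fix $\pi$ and regard $F(\varphi^\ast\pi)$ as a function of $\varphi\in{\rm Diff}(M)$. By \eqref{eq:D}, its variational derivative is
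$$\xi_F(x)=-\alpha_{F,\varphi^\ast\pi}(x)\circ(T_x\varphi)^{-1}\in T^\ast_{\varphi(x)}M,$$
and so
$$\{F,G\}_\mu(\varphi^\ast\pi)=\int_M\pi_{\varphi(x)}\big(\xi_F(x),\xi_G(x)\big)\,\mu(x).$$
The right-hand side is the product bracket of a family of copies of $(M,\pi)$, one for each $x\in M$, weighted by $\mu$. As for a finite product, its Jacobiator is the weighted sum of those of the factors. When $\pi$ is symplectic this bracket corresponds to Donaldson's symplectic form on the space of maps from $(M,\mu)$ to $(M,\pi)$ (Ref.~\cite{donaldson1999}; see also Ref.~\cite{khesin2026}, Section 2).
\end{rem}

\subsection{Poisson subsets}
The operators $D_X$ also give a quick way to restrict the bracket.

\begin{cor}
Suppose that $\mathcal{S}\subset\PM$ is invariant under the flow of every $\mu$-preserving vector field. Then \eqref{eq:bracket} makes the restrictions of admissible functions to $\mathcal{S}$ a Poisson algebra.
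\end{cor}
\begin{proof}
It suffices to show that if $K\in\mathcal{B}$ vanishes on $\mathcal{S}$, then so does $\{F,K\}_\mu$ for every $F\in\mathcal{B}$. Let $\pi\in\mathcal{S}$ and $X=\alpha_{F,\pi}^\sharp$. For $h\in C^\infty(M)$ the Hamiltonian vector field $(dh)^\sharp$ preserves $\pi$, so
$$\int_MX(h)\,\mu=-\int_M\alpha_{F,\pi}\big((dh)^\sharp\big)\,\mu=-D_{(dh)^\sharp}F(\pi)=0 .$$
Hence $X$ preserves $\mu$, and its flow keeps $\pi$ in $\mathcal{S}$. By \eqref{eq:ham}, $\{F,K\}_\mu(\pi)=D_XK(\pi)=0$.
\end{proof}

This applies to the regular Poisson structures of a given rank, to the unimodular ones, to those with $d\iota_\pi\mu=0$, and to intersections of these sets. In particular it applies to the symplectic structures with $d\iota_\pi\mu=0$. These examples were found in Ref.~\cite{machon2020}, Theorem 2 and Section 8.

\begin{thebibliography}{9}

\bibitem{donaldson1999}
S.~K. Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. \textbf{3} (1999), 1--15.

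\bibitem{gelfand1979}
I.~M. Gel'fand and I.~Ya. Dorfman, \emph{Hamiltonian operators and algebraic structures related to them}, Funct. Anal. Appl. \textbf{13} (1979), 248--262.

\bibitem{khesin2026}
B.~Khesin, K.~Modin and C.~Vizman, \emph{Generalized Marsden--Weinstein symplectic structures}, arXiv:2610.01401 (2026).

\bibitem{kosmann2008}
Y.~Kosmann-Schwarzbach, \emph{Poisson manifolds, Lie algebroids, modular classes: a survey}, SIGMA \textbf{4} (2008), 005, arXiv:0710.3098.

\bibitem{laurent2013}
C.~Laurent-Gengoux, A.~Pichereau and P.~Vanhaecke, \emph{Poisson structures}, Grundlehren der mathematischen Wissenschaften 347, Springer, 2013.

\bibitem{machon2020}
T.~Machon, \emph{A Poisson bracket on the space of Poisson structures}, arXiv:2008.11074 (2020).

\bibitem{machon2022}
T.~Machon, \emph{Poisson structures on sets of Maurer-Cartan elements}, arXiv:2203.02310 (2022).

\bibitem{mackenzie1994}
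K.~C.~H. Mackenzie and P.~Xu, \emph{Lie bialgebroids and Poisson groupoids}, Duke Math. J. \textbf{73} (1994), 415--452.

\bibitem{morrison1998}
P.~J. Morrison, \emph{Hamiltonian description of the ideal fluid}, Rev. Mod. Phys. \textbf{70} (1998), 467--521.

\end{thebibliography}

\end{document}
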